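\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\AN}{\dim_{\mathrm{AN}}}
\newcommand{\asAN}{\operatorname{asdim}_{\mathrm{AN}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[CAT(0) spaces that split along flats]{Assouad--Nagata dimension of CAT(0) spaces that split along flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a CAT$(0)$ space is cut, in the pattern of a tree, by flats of dimension at most $n$ into pieces of Assouad--Nagata dimension at most $m$, uniformly, then its Assouad--Nagata dimension is at most $\max\{m,n+1\}$. The same bound holds at large scales for every splitting of a CAT$(0)$ group over virtually abelian subgroups, and it is sharp. As a corollary, for every $d$, the universal cover of a closed nonpositively curved $d$-dimensional graph manifold has Assouad--Nagata dimension $d$.
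\end{abstract}
\maketitle

\section{Introduction}

The Assouad--Nagata dimension $\AN$ and its large-scale version $\asAN$ refine Gromov's asymptotic dimension by asking for covers whose mesh is linear in the scale. This linear control is what many applications use, for instance to Lipschitz extension \cite{LS}, Hilbert compression \cite{Gal}, isoperimetric inequalities \cite{LSU,Pet} and the Baum--Connes conjecture \cite{DR}.

Building on \cite{FP}, J{\o}rgensen and Lang \cite{JL} showed that Hadamard $3$-manifolds have Assouad--Nagata dimension $3$, and Papasoglu and Swenson \cite{PS} extended this to proper CAT$(0)$ $3$-manifolds. These proofs depend on the metric spheres being $2$-spheres. Stadler \cite{St} has shown that the conclusion fails for general $3$-dimensional CAT$(0)$ spaces. Whether all CAT$(0)$ groups have finite $\asAN$ is open; the case of $2$-complexes is asked in \cite[Question~5.1]{BCGO}.

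For asymptotic dimension, a basic tool is the combination theorem for graphs of groups of Bell and Dranishnikov \cite{BD}, with the sharp bound due to Dranishnikov \cite{Dr} and Tselekidis \cite{Ts}. The proofs take finite unions whose number of terms grows with the scale, and so they lose linear control. Linear control can be kept for tree decompositions of graphs with separators of bounded size \cite{BBEGLPS}. In this paper we keep it for flat separators of any dimension. Our main result is the following:

\medskip
\noindent
{\bf Theorem \ref{thm:space}.}
{\em Let $X$ be a metric space with a convex geodesic bicombing, for example a CAT$(0)$ space. Suppose that $X$ has a tree decomposition in which every separator lies in a flat set of dimension at most $n$, and the pieces have Assouad--Nagata dimension at most $m$ uniformly. Then
\[
\AN(X)\leq \max\{m,n+1\}.
\]
The same statement holds for $\asAN$.}
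\medskip

The space need not be proper, and the pieces need not be convex. The flats may cross at arbitrarily small angles, and a short path may cross arbitrarily many of them. For groups we obtain:

\medskip
\noindent
{\bf Theorem \ref{thm:group}.}
{\em Let $G$ be a finitely generated subgroup of a CAT$(0)$ group. Suppose that $G$ splits as a finite graph of groups with virtually abelian edge groups of rank at most $n$, and let $m$ be the maximum of $\asAN(G_v)$ over the vertex groups. Then
\[
m\leq \asAN(G)\leq \max\{m,n+1\}.
\]}
\medskip

The splitting of $\Z^{n+1}$ over $\Z^n$ shows that the term $n+1$ is needed. The theorem can be iterated along any finite hierarchy of abelian splittings. It reduces the finiteness question for such groups to the groups at the bottom of the hierarchy. For instance, every CAT$(0)$ group built from the trivial group and copies of $\Z^2$ by a finite hierarchy of cyclic splittings has $\asAN\leq2$. We do not settle the question for all CAT$(0)$ groups.

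\medskip
\noindent
{\bf Corollary \ref{cor:graph}.}
{\em Let $M$ be a closed $d$-dimensional graph manifold with a Riemannian metric of nonpositive curvature. Then $\AN(\widetilde M)=d$.}
\medskip

The corresponding large-scale bound was obtained by Hume and Sisto \cite{HS} for $d=3$, and by Smirnov \cite{Sm} in higher dimensions for orthogonal gluings, using embeddings into products of trees. Here the gluing maps are unrestricted.

Some hypothesis on the way the separators fit together is necessary. Proposition~\ref{prop:example} gives a graph of infinite asymptotic dimension with a tree decomposition whose pieces have $\asAN=0$ uniformly.

\subsection{Proof outline}
Choose a root of the tree. We first show that two flat sets can be placed isometrically in $\R^n$ so that distances between their points grow by at most a factor depending on $n$. Repeating this away from the root gives coordinates on all the separators. They are Lipschitz along each ray of the tree, because a geodesic crosses the separators in order and the errors add up to a multiple of its length. They do not define a map on $X$, since separators in different branches may overlap and receive unrelated coordinates.

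Now fix a scale $s$. Each point reads its coordinates from a separator which lies behind it at a distance comparable to $s$. Nearby points share such a separator, so the inconsistency between branches does not matter. A set on which these coordinates are bounded is modelled on an intersection graph of subtrees, which is one-dimensional. A Hurewicz type theorem then gives $n+2$ colours for all points that have such a separator.

The remaining points lie near a single piece and far from its entrance, and are coloured using that piece. Finally, the region between the two kinds of points is only $n$-dimensional. This allows us to pass from one colouring to the other without new colours, by the interpolation used in \cite{BDLM,Dr,JL}.

\section{Preliminaries}

Subsets of a metric space always carry the restricted metric. An \emph{$s$-chain} is a finite sequence of points in which consecutive points are at distance at most $s$.

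\begin{Def}
A \emph{$(k,s,D)$-colouring} of a metric space $X$ is a map $X\to\{1,\dots,k\}$ for which every monochromatic $s$-chain has diameter at most $D$. We have $\AN(X)\leq m$ if there is $c$ such that $X$ has an $(m+1,s,cs)$-colouring for every $s>0$. We have $\asAN(X)\leq m$ if this holds for all $s\geq s_0$, for some $s_0$. A family of spaces satisfies such a bound \emph{uniformly} if the constants can be chosen in common.
\end{Def}

These are equivalent to the usual definitions by covers, and $\asAN$ is a quasi-isometry invariant.

\begin{Def}
A \emph{tree decomposition} of a geodesic space $X$ consists of a simplicial tree $T$, a cover of $X$ by \emph{pieces} $X_v$ indexed by the vertices of $T$, and a nonempty \emph{separator} $C_e\subset X_v\cap X_w$ for each edge $e=vw$. We require that if $e$ separates two vertices $v',w'$ of $T$, then every path from $X_{v'}$ to $X_{w'}$ meets $C_e$.
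\end{Def}

We always fix a root $o$ of $T$, and write $u\leq w$ if $u$ lies on $[o,w]$. For $u\neq o$ let $u^-$ be the parent of $u$, and let $C_u$ be the separator of the edge $u^-u$. We put $C_o=\varnothing$ and $d(x,C_o)=\infty$.

The next lemma is the standard layering argument for chordal graphs.

\begin{Lem}\label{lem:subtrees}
Let $H$ be a graph whose vertices $x$ are labelled by nonempty subtrees $J(x)$ of a tree, two vertices being adjacent exactly when their subtrees intersect. For every integer $r\geq1$, the vertex set of $H$, with the graph metric, has a $(2,r,6r)$-colouring.
\end{Lem}

\begin{proof}
We may assume that $H$ is connected. Let $h$ be the distance from a vertex $x_0$, and colour by the parity of $\lfloor h/r\rfloor$. A monochromatic $r$-chain satisfies $jr\leq h<(j+1)r$ for a single $j$. If $j\leq2$, its diameter is at most $6r$.

Suppose that $j\geq3$, and put $\ell=(j-1)r$. Join consecutive points of the chain by geodesics, on which $h\geq\ell$. Let $U$ be the union of the subtrees labelling the vertices of these geodesics. Let $W$ be the union of the $J(y)$ with $h(y)\leq\ell-2$. Then $U$ and $W$ are disjoint subtrees. Let $z$ be the vertex of $U$ nearest to $W$.

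Given $x$ in the chain, follow a geodesic from $x$ towards $x_0$ until $h=\ell-1$. The union of the labels along this path is a subtree meeting $U$ and $W$, so it contains $z$. Thus $x$ is within $2r$ of a vertex whose label contains $z$, and the chain has diameter at most $4r+1$.
\end{proof}

We need the following form of the Hurewicz type theorem of Brodskiy, Dydak, Levin and Mitra.

\begin{Thm}\cite[Section~4]{BDLM}\label{thm:hurewicz}
Let $f:Z\to\R^n$ be a $1$-Lipschitz map from a metric space. Suppose that there is a function $D$ such that, for all $r,R\geq1$, every $P\subset Z$ with $\diam f(P)\leq R$ has a $(2,r,D(r,R))$-colouring. Then for every $r\geq1$ the space $Z$ has an $(n+2,r,D'(r))$-colouring, where $D'$ depends only on $D$ and $n$.
\end{Thm}

\section{Developing flat separators}

A \emph{convex geodesic bicombing} $\sigma$ on a metric space assigns to each pair $x,y$ a constant speed geodesic $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$, so that $t\mapsto d(\sigma_{xy}(t),\sigma_{x'y'}(t))$ is always convex; see \cite{DL}.

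\begin{Def}
A \emph{flat set of dimension at most $n$} is a nonempty subset $F$ which is isometric to a convex subset of $\R^n$ and contains $\sigma_{xy}$ for all $x,y\in F$.
\end{Def}

In a CAT$(0)$ space the second condition is automatic. If $F$ and $F'$ are flat sets, then $\sigma$ is linear on each of them, so the distance function is convex on $F\times F'$.

\begin{Lem}\label{lem:linear}
Let $S\subset\R^n\times\R^n$ be convex, with $S=-S$. Suppose that $\bigl||a|-|a'|\bigr|\leq\delta$ for all $(a,a')\in S$, where $\delta>0$. Then there is $g\in O(n)$ with
\[
|ga-a'|\leq(11^n-1)\delta\qquad\text{for all }(a,a')\in S.
\]
\end{Lem}

\begin{proof}
We may assume that $\delta=1$. Since $O(n)$ is compact, we may also assume that $S$ is compact and nonempty. We use induction on $n$, the case $n=0$ being trivial.

Choose $(p,p')\in S$ with $r=|p|$ maximal. If $r\leq2$, then any $g$ gives the bound $5$. Suppose that $r>2$. Then $\bigl||a|^2-|a'|^2\bigr|\leq 2r+1\leq3r$ on $S$. For $(a,a')\in S$, apply this to the two points $\frac12\bigl((a,a')\pm(p,p')\bigr)$ of $S$ and subtract. We obtain
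\[
|\langle a,p\rangle-\langle a',p'\rangle|\leq6r.
\]
Put $e=p/|p|$ and $e'=p'/|p'|$. Write $a=\alpha e+\bar a$ and $a'=\alpha'e'+\bar a'$, with $\bar a\perp e$ and $\bar a'\perp e'$. Since $|\alpha'|\leq r+1$ and $\bigl||p'|-r\bigr|\leq1$, the last inequality gives $|\alpha-\alpha'|\leq8$.

As $|\alpha|\leq r$, the point
\[
(a,a')-\frac{\alpha}{r}(p,p')
=\Bigl(\bar a,\ \bar a'+\Bigl(\alpha'-\frac{\alpha|p'|}{r}\Bigr)e'\Bigr)
\]
lies in $2S$. The coefficient of $e'$ has absolute value at most $9$, so $\bigl||\bar a|-|\bar a'|\bigr|\leq11$. Hence the projection of $S$ to $e^\perp\times e'^\perp$ satisfies the hypothesis with $\delta=11$. Take the linear isometry $e^\perp\to e'^\perp$ given by induction, and extend it by $e\mapsto e'$. Then
\[
|ga-a'|\leq 11(11^{n-1}-1)+8\leq11^n-1.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:pair}
Let $F,F'$ be flat sets of dimension at most $n$ in a space with a convex geodesic bicombing. Let $\iota:F\to\R^n$ be an isometric embedding and let $\varepsilon>0$. Then there is an isometric embedding $\iota':F'\to\R^n$ such that
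\[
|\iota(y)-\iota'(y')|\leq 6\cdot11^n\,\bigl(d(y,y')+\varepsilon\bigr)
\qquad\text{for all }y\in F,\ y'\in F'.
\]
\end{Lem}

\begin{proof}
Identify $F$ with $\iota(F)$, and $F'$ with any convex subset of $\R^n$ isometric to it. The function $f(y,y')=d(y,y')+\varepsilon$ is convex on $F\times F'$, and $\mu=\inf f>0$. Choose $z_0=(y_0,y_0')$ with $f(z_0)\leq2\mu$, and let $S_0=\{f\leq3\mu\}$.

For two points $(y_1,y_1')$ and $(y_2,y_2')$ of $S_0$, the triangle inequality gives $|d(y_1,y_2)-d(y_1',y_2')|\leq6\mu$. So Lemma~\ref{lem:linear} applies to $S=S_0-S_0$ with $\delta=6\mu$, and gives $g\in O(n)$.

Let $z=(y,y')\in F\times F'$ and put $t=\mu/f(z)\in(0,1]$. By convexity, $z_0+t(z-z_0)\in S_0$, so $t(z-z_0)\in S$. Therefore
\[
|g(y-y_0)-(y'-y_0')|\leq\frac{6\cdot11^n\mu}{t}=6\cdot11^nf(z).
\]
Thus $\iota'(y')=y_0+g^{-1}(y'-y_0')$ is as required.
\end{proof}

\begin{Def}
A \emph{$(\lambda,b)$-development} of a rooted tree decomposition in $\R^n$ is a family of maps $\phi_u:C_u\to\R^n$, $u\neq o$, such that
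\begin{align}
d(y,y')&\leq\lambda|\phi_u(y)-\phi_u(y')|+b
&&\text{for } y,y'\in C_u, \label{D1}\\
|\phi_u(y)-\phi_w(y')|&\leq\lambda\, d(y,y')+b
&&\text{for } u\leq w,\ y\in C_u,\ y'\in C_w. \label{D2}
\end{align}
\end{Def}

Nothing is required of two incomparable vertices.

\begin{Prop}\label{prop:develop}
Let $X$ be a geodesic space with a tree decomposition, and let $Y$ be a space with a convex geodesic bicombing. Let $\mu\geq1$ and $b>0$. Suppose that for each edge $e$ there are a flat set $F_e\subset Y$ of dimension at most $n$ and a map $\rho_e:C_e\to F_e$ such that
\begin{enumerate}
\item[(a)] $d_Y(\rho_e(y),\rho_{e'}(y'))\leq\mu\,d(y,y')$ for all $e,e'$, $y\in C_e$ and $y'\in C_{e'}$;
\item[(b)] $d(y,y')\leq\mu\,d_Y(\rho_e(y),\rho_e(y'))+b$ for all $e$ and $y,y'\in C_e$.
\end{enumerate}
Then the decomposition has a $(\lambda,b)$-development in $\R^n$, with $\lambda=6\cdot11^n\mu$.
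\end{Prop}

\begin{proof}
Write $F_u$ and $\rho_u$ for the data of the edge $u^-u$. If $u^-=o$, choose any isometric embedding $\iota_u:F_u\to\R^n$. If $u$ is at distance $j\geq2$ from $o$, use Lemma~\ref{lem:pair} to choose $\iota_u$ so that
\[
|\iota_{u^-}(z)-\iota_u(z')|\leq6\cdot11^n d_Y(z,z')+2^{-j}b
\qquad(z\in F_{u^-},\ z'\in F_u).
\]
Put $\phi_u=\iota_u\circ\rho_u$. Then \eqref{D1} follows from (b), and \eqref{D2} for $u=w$ follows from (a).

Let $u=w_0<w_1<\dots<w_l=w$ be consecutive vertices, and let $y\in C_u$ and $y'\in C_w$. Since $y\in X_{u^-}$, a geodesic from $y'$ to $y$ meets $C_{w_{l-1}}$, its remaining part meets $C_{w_{l-2}}$, and so on. So there are points $y_i\in C_{w_i}$, with $y_0=y$ and $y_l=y'$, such that $\sum_i d(y_i,y_{i+1})=d(y,y')$. Adding the estimates for consecutive vertices gives \eqref{D2}.
\end{proof}

\section{Assouad--Nagata dimension of tree decompositions}

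\begin{Thm}\label{thm:abstract}
Let $X$ be a geodesic space with a tree decomposition which has a $(\lambda,b)$-development in $\R^n$. Let $s\geq b$, $s>0$, and suppose that every piece has an $(m+1,r,cr)$-colouring for every $r\geq s$. Put $k=\max\{m,n+1\}$. Then $X$ has a $(k+1,s,Cs)$-colouring, where $C$ depends only on $c$, $\lambda$ and $n$.
\end{Thm}

\begin{proof}
Rescale $X$ and the development so that $s=1$, and hence $b\leq1$. Call two points \emph{neighbours} if their distance is at most $1$. All constants below depend only on $c$, $\lambda$ and $n$.

\smallskip
\noindent\emph{Step 1: looking back.}
For each $x\in X$ choose a vertex $v(x)$ with $x\in X_{v(x)}$. For $t\geq0$, let $u_t(x)$ be the last vertex $u$ of $[o,v(x)]$ with $d(x,C_u)>t$. As $t$ increases, $u_t(x)$ moves towards the root. By definition,
\begin{equation}\label{near}
d(x,C_w)\leq t\qquad\text{whenever } u_t(x)<w\leq v(x).
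\end{equation}
In particular $d(x,X_{u_t(x)})\leq t$. We claim that
\begin{equation}\label{interlace}
u_{t+1}(x)\leq u_t(y)\qquad\text{whenever $x,y$ are neighbours.}
\end{equation}
Indeed, let $u=u_{t+1}(x)$. A geodesic from $x$ to $y$ misses $C_u$, so $u\leq v(y)$. Also $d(y,C_u)>t$. This proves \eqref{interlace}.

Put $N=n+2$, $t_0=N+2$ and $p(x)=u_{t_0}(x)$. Let $\tau(x)$ be the largest $j\in\{0,\dots,N+1\}$ such that
\[
u_{t_0-j}(x)=u_{t_0+j}(x).
\]
If $\tau(x)=j\geq1$ and $y$ is a neighbour of $x$, then \eqref{interlace} gives
\[
u_{t_0+j}(x)\leq u_{t_0+j-1}(y)\leq u_{t_0-j+1}(y)\leq u_{t_0-j}(x),
\]
so all four vertices coincide. Thus for neighbours $x,y$ we have
\begin{equation}\label{tau}
|\tau(x)-\tau(y)|\leq1,\qquad\text{and}\qquad p(x)=p(y)\ \text{ if }\tau(x)\geq1.
\end{equation}
We divide $X$ into the three sets
\[
A=\{\tau=N+1\},\qquad Z=\{1\leq\tau\leq N\},\qquad B=\{\tau=0\}.
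\]
If $x\in A$, then $p(x)=u_1(x)$, so $d(x,X_{p(x)})\leq1$.

\smallskip
\noindent\emph{Step 2: coordinates on $B\cup Z$.}
Put $K=2N+4$. For $x\in B\cup Z$ we have $u_{K-1}(x)<u_1(x)$. Define the path
\[
J(x)=\{w:\ u_K(x)<w\leq v(x)\}.
\]
If $x,y\in B\cup Z$ are neighbours, possibly equal, then \eqref{interlace} gives
\[
u_K(y)\leq u_{K-1}(x)<u_1(x)\leq u_0(y)\leq v(y).
\]
Therefore
\begin{equation}\label{common}
u_1(x)\in J(x)\cap J(y).
\end{equation}

For $x\in B\cup Z$, choose $w\in J(x)$ and $z\in C_w$ with $d(x,z)<K+1$, which is possible by \eqref{near}. Put
\[
\Phi(x)=\phi_w(z).
\]
Any two vertices of $J(x)$ are comparable. So by \eqref{D2}, another choice of $w$ and $z$ changes this value by at most $L=2\lambda(K+1)+1$.

If $x,y\in B\cup Z$ are neighbours, take $w=u_1(x)$ and $z\in C_w$ with $d(x,z)<K$. By \eqref{common} this pair is an admissible choice for both points. Hence
\begin{equation}\label{lip}
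|\Phi(x)-\Phi(y)|\leq2L.
\end{equation}
On the other hand, if $J(x)$ and $J(y)$ share a vertex $w$, we may use $w$ for both points, and \eqref{D1} gives
\begin{equation}\label{proper}
d(x,y)\leq2(K+1)+\lambda\bigl(|\Phi(x)-\Phi(y)|+2L\bigr)+1.
\end{equation}

Let $H$ be the graph on $B\cup Z$ in which $x$ and $y$ are adjacent when $J(x)\cap J(y)\neq\varnothing$. Give this edge the length $1+\lceil|\Phi(x)-\Phi(y)|\rceil$, and let $d'$ be the resulting path metric on each component of $H$. The map $\Phi$ is $1$-Lipschitz for $d'$. By \eqref{proper} there is a constant $\Lambda$ with $d\leq\Lambda d'$. By \eqref{common} and \eqref{lip}, neighbours satisfy $d'\leq2L+2$.

Let $P\subset B\cup Z$ satisfy $\diam\Phi(P)\leq R$, and let $r\geq1$ be an integer. Let $H'$ be the subgraph of $H$ induced on the points whose image under $\Phi$ is within $r$ of $\Phi(P)$. Two points of $P$ with $d'\leq r$ are joined in $H'$ by a path with at most $r$ edges. Every edge of $H'$ has length at most $R+2r+2$. By Lemma~\ref{lem:subtrees}, applied to $H'$, the set $P$ has a $(2,r,6r(R+2r+2))$-colouring for $d'$. Applying Theorem~\ref{thm:hurewicz} to each component of $H$, we conclude that
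\begin{equation}\label{outer}
(B\cup Z,d')\text{ has an $(N,r,D'(r))$-colouring for every } r\geq1,
\end{equation}
where $D'$ depends only on $n$.

\smallskip
\noindent\emph{Step 3: colouring $Z$.}
We claim that any two points of a $1$-chain $Q\subset Z$ are joined by a path in $H$ which has at most three edges and has its vertices in $Q$.

By \eqref{tau}, $p$ takes a single value $v$ on $Q$. Suppose that $x\in Q$ and $v\notin J(x)$. Then $u_K(x)=u_{K-1}(x)=v$, so $v<u_1(x)$. Let $v'$ be the child of $v$ with $v'\leq u_1(x)$. If $y\in Q$ is a neighbour of $x$, then
\[
u_K(y)\leq v<v'\leq u_1(x)\leq v(y),
\]
so $v'\in J(y)$. Each $J(y)$ contains at most one child of $v$. Consequently, a maximal run of points of $Q$ with $v\notin J$, together with the points just before and after it, spans a clique of $H$. The points of $Q$ with $v\in J$ also span a clique. The claim follows.

For $i=1,\dots,N$ put
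\[
U_i=\{a\in\R^n:\ \lfloor a_j/2L\rfloor\not\equiv i \pmod N\ \text{ for } j=1,\dots,n\}.
\]
Each coordinate excludes one value of $i$, so every point of $\R^n$ lies in at least two of the $U_i$. Every $2L$-chain in $U_i$ has diameter at most $D_0=2LN\sqrt n$.

Give each $x\in Z$ a colour $i\in\{1,\dots,N\}$ such that
\[
\Phi(x)\in U_i\qquad\text{and}\qquad i\neq\tau(x).
\]
If $Q$ is a monochromatic $1$-chain in $Z$, then $\diam\Phi(Q)\leq D_0$ by \eqref{lip}. By the claim, $Q$ has $d'$-diameter at most $D_1=3(D_0+2)$, and hence $d$-diameter at most $\Lambda D_1$.

\smallskip
\noindent\emph{Step 4: colouring $A$ and $B$.}
Colour $B$ by restricting the colouring \eqref{outer} with $r=D_1+4L+4$. Put $r'=\Lambda D_1+6$, and fix an $(m+1,r',cr')$-colouring of each piece. For $x\in A$ choose $x^*\in X_{p(x)}$ with $d(x,x^*)<2$, and give $x$ the colour of $x^*$ in that piece. All the colours now lie in $\{1,\dots,k+1\}$.

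Consider a $1$-chain in $X$ all of whose points have colour $i$. It cannot meet both $A$ and $B$. Otherwise, by \eqref{tau}, the function $\tau$ would take every value from $0$ to $N+1$ on it. The chain would then meet $Z$, so that $i\leq N$, and it would contain a point with $\tau=i$. Such a point does not have colour $i$.

If the chain lies in $Z$, its diameter is at most $\Lambda D_1$. Suppose that it meets $A$. It misses $B$, so $p$ is constant on it. Its successive points in $A$ are at distance at most $\Lambda D_1+2$. The corresponding points $x^*$ therefore form a monochromatic $r'$-chain in one piece, and have diameter at most $cr'$. Every point of the chain is within $\Lambda D_1+3$ of one of them.

Suppose finally that the chain meets $B$, and so misses $A$. Its successive points in $B$ satisfy $d'\leq D_1+2(2L+2)=r$. Hence these points have $d$-diameter at most $\Lambda D'(r)$, and every point of the chain is within $\Lambda D_1+1$ of one of them. In every case the diameter is bounded by a constant.
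\end{proof}

\begin{Thm}\label{thm:space}
Let $X$ be a metric space with a convex geodesic bicombing. Suppose that $X$ has a tree decomposition in which every separator lies in a flat set of dimension at most $n$, and the pieces have Assouad--Nagata dimension at most $m$ uniformly. Then
\[
\AN(X)\leq\max\{m,n+1\}.
\]
The same statement holds for $\asAN$.
\end{Thm}

\begin{proof}
Fix $s>0$, or $s\geq s_0$ in the asymptotic case. Apply Proposition~\ref{prop:develop} with $Y=X$, with the inclusions as the maps $\rho_e$, and with $\mu=1$ and $b=s$. We obtain a $(6\cdot11^n,s)$-development. Theorem~\ref{thm:abstract} now gives the required colouring at scale $s$, with a constant independent of $s$.
\end{proof}

\section{Groups and manifolds}

\begin{Thm}\label{thm:group}
Let $G$ be a finitely generated subgroup of a CAT$(0)$ group. Suppose that $G$ splits as a finite graph of groups with virtually abelian edge groups of rank at most $n$, and let $m$ be the maximum of $\asAN(G_v)$ over the vertex groups. Then
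\[
m\leq\asAN(G)\leq\max\{m,n+1\}.
\]
\end{Thm}

\begin{proof}
The group $G$ acts properly by semisimple isometries on a proper CAT$(0)$ space $Y$. By \cite[II.7.2 and II.7.6]{BH}, each edge group $G_e$ is finitely generated and acts properly and cocompactly on a flat $F_e\subset Y$ of dimension at most $n$. This is all that we use about the action. Since $G$ and the edge groups are finitely generated, so are the vertex groups.

Let $X$ be a Cayley graph of $G$ for a finite generating set, with one edge for each pair consisting of an element and a generator. Let $T$ be the Bass--Serre tree. Choose a $G$-equivariant map $\pi:X\to T$ which sends vertices to vertices, and sends each edge at constant speed to a geodesic. For the upper bound we may replace $T$ by the subtree $\pi(X)$.

Let $C_e$ be the preimage of the midpoint of $e$, and let $X_v$ be the preimage of the closed ball of radius $1/2$ about $v$. This is a tree decomposition of $X$. The group $G_v$ acts cocompactly on $X_v$, and $G_e$ acts freely on $C_e$ with finitely many orbits. The separators are pairwise disjoint, and their union $C$ is uniformly discrete.

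Choose the flats $F_e$ equivariantly, and choose a $G$-equivariant map $\rho:C\to Y$ with $\rho(C_e)\subset F_e$. Since $C$ is uniformly discrete and consists of finitely many orbits, $\rho$ is Lipschitz. By the \v{S}varc--Milnor lemma, $\rho|_{C_e}$ is a quasi-isometry from $C_e$, with the word metric of $G_e$, to $F_e$. There are finitely many orbits of edges, so conditions (a) and (b) of Proposition~\ref{prop:develop} hold for some $\mu$ and $b$. Thus the decomposition has a development in $\R^n$.

It remains to compare $X_v$ with $G_v$. Pull back the word metric of $G_v$ by a map $X_v\to G_v$ of bounded displacement, and call the result $d_v$. Points of $X_v$ with $d\leq1$ are at bounded $d_v$-distance. For an edge $e$ at $v$ and $y,y'\in C_e$, the previous paragraph bounds $d_v(y,y')$ linearly in terms of $d_Y(\rho(y),\rho(y'))$, and hence in terms of $d(y,y')$. The constants are uniform in $e$.

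A geodesic between two points of $X_v$ consists of paths in $X_v$ and excursions outside it. Each excursion has both ends in one separator $C_e$ at $v$, and has length bounded below by a positive constant. Summing along the geodesic shows that $d_v$ is bounded linearly in terms of $d$. So $G_v$ is undistorted in $G$, and $X_v$ is quasi-isometric to $G_v$.

It follows that the pieces satisfy $\asAN\leq m$ uniformly, and Theorem~\ref{thm:abstract} gives the upper bound. Since $\pi$ can be chosen to take any prescribed vertex of $T$ as a value, every vertex group is undistorted. This gives the lower bound.
\end{proof}

The vertex groups are again finitely generated subgroups of a CAT$(0)$ group. So induction on the length of a hierarchy gives the following.

\begin{Cor}
Let $G$ be a finitely generated subgroup of a CAT$(0)$ group. Suppose that $G$ has a finite hierarchy of splittings over virtually abelian subgroups of rank at most $n$, ending in groups with $\asAN\leq m$. Then $\asAN(G)\leq\max\{m,n+1\}$.
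\end{Cor}

By a \emph{$d$-dimensional graph manifold} we mean a closed manifold which is cut into pieces by finitely many disjoint, two-sided, $\pi_1$-injective closed hypersurfaces. Each piece is required to be finitely covered by $\Sigma\times(S^1)^{d-2}$, for some compact surface $\Sigma$ with nonempty boundary.

\begin{Cor}\label{cor:graph}
Let $M$ be a closed $d$-dimensional graph manifold with a Riemannian metric of nonpositive curvature. Then $\AN(\widetilde M)=d$.
\end{Cor}

\begin{proof}
The edge groups of the induced splitting of $\pi_1M$ are virtually $\Z^{d-1}$. Each vertex group is virtually the product of a free group and $\Z^{d-2}$, and so has $\asAN\leq d-1$ by the product theorem of \cite{LS}. Theorem~\ref{thm:group} gives $\asAN(\widetilde M)\leq d$.

The compact manifold $M$ has Assouad--Nagata dimension $d$ \cite{LS}, and its colourings at scales much smaller than the injectivity radius lift to $\widetilde M$. The remaining scales form a compact interval, and a single large-scale colouring serves for all of them. Hence $\AN(\widetilde M)\leq d$. The reverse inequality holds because $\AN$ is at least the topological dimension \cite{LS}.
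\end{proof}

In the higher graph manifolds of Frigerio, Lafont and Sisto \cite{FLS}, the surface $\Sigma$ is replaced by a truncated cusped hyperbolic manifold. Its fundamental group embeds quasi-isometrically in a finite product of trees \cite{MS}. So the same proof shows that $\AN(\widetilde M)$ is finite whenever $M$ is closed and nonpositively curved. In all these cases $\widetilde M$ is an absolute Lipschitz retract \cite[Corollary~1.8]{LS}, and $\pi_1M$ has Hilbert compression $1$ \cite{Gal}.

\section{An example}

We show that the development in Theorem~\ref{thm:abstract} cannot be replaced by a bound on the dimension of the separators. The example uses the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

\begin{Prop}\label{prop:example}
There is a connected graph of infinite asymptotic dimension which has a tree decomposition whose pieces satisfy $\asAN=0$ uniformly.
\end{Prop}

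\begin{proof}
For $k\geq1$, let $\Gamma_k$ be the graph whose vertices are the increasing $2k$-tuples of integers, with an edge from $(a_1,\dots,a_{2k})$ to $(a_2,\dots,a_{2k+1})$ whenever $a_1<\dots<a_{2k+1}$. Its vertex set has diameter at most $4k$, and tuples with no common entry are at distance at least $2k$.

Colour the vertices with finitely many colours. By Ramsey's theorem there are integers $b_1<b_2<\cdots$ all of whose increasing $2k$-tuples have one colour. The tuples of consecutive $b_i$ then contain a monochromatic $1$-chain of diameter at least $2k$. So the wedge of all the $\Gamma_k$ has infinite asymptotic dimension.

It suffices to decompose each $\Gamma_k$ with uniform constants, since the decompositions can be joined through a piece consisting of the wedge point. Define $\pi:\Gamma_k\to\R$ by $\pi(a)=a_k$ on vertices, and linearly on edges. For $u\in\Z$, the sets $X_u=\pi^{-1}[u-\frac12,u+\frac12]$ and the separators $\pi^{-1}(u+\frac12)$ form a tree decomposition along a line. Every point of $X_u$ is within distance $1$ of the set
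\[
V_u=\{a:\ a_k\leq u\leq a_{k+1}\}.
\]
We show that every $r$-chain in $V_u$ has diameter at most $6(r+1)$, for each integer $r\geq1$. This is clear if $r\geq k-1$, so suppose that $j=k-r-1\geq1$.

A path of length at most $r$ starting at $a$ keeps $a_{r+1},\dots,a_{2k-r}$ as consecutive entries. For $a\in V_u$, these include the $j$ largest entries which are at most $u$ and the $j$ smallest entries which exceed $u$. So all the tuples of an $r$-chain in $V_u$ share this block of $2j$ consecutive entries.

Let $a,a'$ be two tuples containing the block. Starting at $a$, shift until the block is at the left end. Then shift back until it is at the right end, inserting first the entries of $a'$ which precede it. Finally shift forward, inserting the entries of $a'$ which follow it. This reaches $a'$ in at most $3(2k-2j)=6(r+1)$ steps.
\end{proof}

\end{document}
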